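\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\cal A}}
\newcommand{\Ain}{{\cal A}_{\rm in}}
\newcommand{\T}{{\boldsymbol T}}
\newcommand{\D}{{\cal D}}
\newcommand{\LL}{{\cal L}}
\newcommand{\G}{{\cal G}}
\newcommand{\OLO}{O_{_{LO}}}
\newcommand{\err}{{\cal O}_{\prec}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Unstable modes in nucleus-nucleus collisions\\
beyond the Gaussian resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong color fields produced in a high energy collision amplify
their quantum fluctuations. The loop expansion breaks down when the
relative size $R$ of these fluctuations reaches one, and it is usually
replaced by an average of classical solutions over Gaussian initial
conditions. We prove that this average is the first term of an
asymptotic expansion in $gR^3$, which stays valid through the
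saturation of the instability. The proof covers lattice regularized
theories, including $SU(N)$ Yang-Mills theory, under stability bounds
that involve only the classical dynamics. At saturation, the error of
the Gaussian average is of order $g$. We show that all the terms of
this order are resummed by an explicit, positive and skewed
distribution of initial conditions, as conjectured by Dusling, Gelis
and Venugopalan. We also show that no fixed distribution can resum all
orders.
\end{abstract}

\section{Quantum fluctuations in strong color fields}
A fast nucleus acts as a color source of strength $1/g$, and the
collision of two of them leaves behind a gauge field of the same order,
the Glasma \cite{Glasma}. At leading order, this field is classical and
boost invariant. Its quantum fluctuations are initially smaller by a
factor $g$, but some of those that depend on rapidity grow like
$\exp\sqrt{\mu\tau}$ with the proper time \cite{RV}. Their size $R$
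relative to the background thus rises from $g$ to one, where the
instability {\sl saturates}\footnote{Here, this word always refers to
the instability, not to the gluon density of the nuclei.}. At that
time, all loop orders are equally important.

Gelis \cite{G} wrote the 1-loop correction to an inclusive observable
as an operator acting on its leading order value $\OLO$. This operator
is of second order in the generator $\T$ of shifts of the initial
condition. Its rapidity divergences have since been factorized at
leading logarithmic accuracy \cite{GLV}. For the unstable modes, it was
proposed in \cite{G} that the sum of all orders is an even functional
$Z[\T]$, probably a Gaussian \cite{FGM}:
\begin{equation}
\langle \hat O\rangle\approx
\exp\Big\{\frac{g^2}{2}\,\T\cdot\Sigma\T\Big\}\,\OLO[\Ain]
=\int da\;W_0(a)\;\OLO[\Ain+a]\; ,
\label{eq:CSA}
\end{equation}
where $W_0$ is the centered Gaussian of covariance $g^2\Sigma$. This
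{\sl classical statistical approximation} is now a standard tool
\cite{CSA}. The covariance has been calculated in the Glasma
\cite{DGV,EG}, and the approximation is known to require an ultraviolet
cutoff \cite{EGW}.

In the Glasma, its justification is a power counting. Dusling, Gelis
and Venugopalan \cite{DGV} sort the secular terms into towers $g^pR^n$,
of which Eq.~(\ref{eq:CSA}) sums the tower $p=0$. They conjecture (in
their footnote 10) that the tower $p=1$, and then the higher ones, can
be absorbed in small non-Gaussianities of the initial distribution, and
they leave open until what time the scheme is valid. The corrections to
Eq.~(\ref{eq:CSA}) can be written formally as a series in the number of
``quantum vertices'' \cite{Polk,Formal}, but these works do not bound
the remainder.

Such bounds exist in quantum mechanics, for a fixed number of degrees
of freedom and with $\hbar=g^2$. If the background has the growth rate
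$\mu$, saturation occurs at $t_{\rm sat}=\mu^{-1}\ln(1/g)$. Wave packet
expansions hold up to $t_{\rm sat}/3$ \cite{Packets}. The Egorov
expansion holds up to $(4/3\Lambda)\ln(1/g)$, where $\Lambda$ is the
largest growth rate over {\sl all} trajectories \cite{Egorov}, and
therefore reaches saturation only if $\Lambda<4\mu/3$. The results that
we know to reach $t_{\rm sat}$ otherwise are for one degree of freedom
or rely on a hyperbolic structure of the flow
\cite{Hyperbolic,Taboada}. No such structure is known for a field with
a broad spectrum of time dependent growth rates.

Under the assumptions of section \ref{sec:setting}, and up to factors
smaller than any power of $1/g$, we establish the following results.
\begin{itemize}
\item[{\bf a.}] The series truncated after $K$ quantum vertices differs
from the exact expectation value by at most $(gR^3)^{K+1}$. No
hyperbolic structure is needed, and the volume may tend to infinity as
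$g\to0$.
\item[{\bf b.}] The tower $p=1$ is resummed by a positive non-Gaussian
distribution, which depends neither on the observable nor on the final
time. This lowers the error at saturation from $g$ to $g^{2-\epsilon}$.
\item[{\bf c.}] The error $g$ of Eq.~(\ref{eq:CSA}) is attained, and the
conjecture of \cite{DGV} cannot hold through $p=4$ with a distribution
independent of the final time.
\end{itemize}
For lattice Yang-Mills theory around a static or periodic unstable
background, we prove the assumptions as well. For the expanding Glasma,
they reduce to two bounds on classical solutions, which we do not
prove.

\section{The regularized initial value problem}
\label{sec:setting}
We work on a spatial lattice, for a given configuration of the color
sources. After multiplying the fields and their momenta by $g$, we
collect them in a vector $z\in\mathbb{R}^{2n}$, with
$[\hat z_i,\hat z_j]=i\hbar J_{ij}$, where $\hbar\equiv g^2$ and $J$ is
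the standard symplectic matrix. The time $s$ runs from $0$ to $t$. The
Hamiltonian and the observable are the Weyl ordered operators with
symbols $H(s,z)$ and $O(z)$.

We denote by $v=J\nabla H$ the classical velocity, by $\Phi_{s',s}$ its
flow from $s$ to $s'$, and by $\A(s)=\Phi_{s,0}(\Ain)$ the background.
Thus $\OLO=O\circ\Phi_{t,0}$, and $\T$ is the gradient with respect to
the initial data. The density matrix $\varrho(s)$ is initially
Gaussian, with Wigner function $W_0(z-\Ain)$. The 1-point function of
\cite{G} is included in $\Ain$.

All these objects may depend on $g$. We write $A\prec B$, or
$A=\err(B)$, if for every $\epsilon>0$ one has $|A|\le g^{-\epsilon}B$
for small enough $g$, uniformly in the times and points involved. A
quantity is {\sl negligible} if it is smaller than every power of $g$.

\subsection{Assumptions}
Only the classical trajectories that quantum noise can reach will
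matter. We define the cost of a Lipschitz path $y$ on $[0,s]$ as the
larger of $|y(0)-\Ain|$ and $\sup|\dot y-v(y)|$, and $c_s(z)$ as the
infimum of the cost over the paths with $y(s)=z$. The {\sl tube}
${\cal T}^\sigma$ is the set of the $(s,z)$ with
$c_s(z)\le g^{1-\sigma}$. We say that $A\prec B$ holds {\sl on the
tube} if, for every $\epsilon>0$, there is a $\sigma>0$ such that
$|A|\le g^{-\epsilon}B$ on ${\cal T}^\sigma$ for small $g$. Our
assumptions are:
\begin{itemize}
\item[{\bf i.}] $H$ and $O$ are real polynomials of fixed degree, and
$H$ is continuous in $s$. Their coefficients, as well as $n$, $t$ and
$\|\Sigma\|$, are $\prec1$. The operator $\hat H$ generates a unitary
evolution, and $\Tr\varrho(t)\hat O^2$ is bounded by some power of
$1/g$.
\item[{\bf ii.}] For some fixed $0<\sigma_0<1/3$, one has $|z|\prec1$
on ${\cal T}^{\sigma_0}$.
\item[{\bf iii.}] There is a continuous non-decreasing function
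$\Gamma$, with $\Gamma(0)=0$, such that
$\|D\Phi_{s',s}(z)\|\prec e^{\Gamma(s')-\Gamma(s)}$ on the tube for
$s\le s'\le t$.
\end{itemize}
We set
\begin{equation}
R\equiv g\,e^{\Gamma(t)}\; ,\qquad
\lambda_s\equiv e^{\Gamma(t)-\Gamma(s)}\; .
\end{equation}
Assumption {\bf i} allows the time and the volume to grow like any
powers of $\ln(1/g)$, so that the box can be much larger than the
causal horizon. It also implies that a time integral, or a sum over a
bounded number of indices, costs only a factor $\prec1$. We use this
without further notice.

\subsection{Growth of classical perturbations}
\label{sec:criterion}
Assumption {\bf iii} can be deduced from the small fluctuation problem
on the background. Let $M(s',s)\equiv D\Phi_{s',s}(\A(s))$. Besides
{\bf i} and {\bf ii}, suppose that
\begin{align}
\|M(s',s)\|&\prec e^{\gamma(s')-\gamma(s)}\; ,\label{eq:lin}\\
\|D\Phi_{s',s}(z)\|&\prec e^{\kappa(\gamma(s')-\gamma(s))}
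\quad\mbox{on the tube}\; ,\label{eq:crude}
\end{align}
where $\gamma$ is continuous and non-decreasing, $\gamma(0)=0$, and the
constant $\kappa\ge1$ is {\sl arbitrarily large}. Then {\bf iii} holds
with
\begin{equation}
\Gamma=\gamma+(\kappa-1)\max\big(0,\gamma-\ln(1/g)\big)\; .
\label{eq:Gamma}
\end{equation}
Up to saturation, $R$ is therefore the size $ge^{\gamma(t)}$ of the
linearized fluctuations, whatever the value of $\kappa$.

To see this, fix $\sigma<\sigma_0$, and let $s_*$ be the last time in
$[0,t]$ at which $ge^{\gamma}\le g^{2\sigma}$. If $y$ has a cost below
$2g^{1-\sigma}$, then $y-\A$ solves the linearized equation with a
source $\prec g^{1-\sigma}+|y-\A|^2$. By Eq.~(\ref{eq:lin}), the
function $u(s)=\sup_{[0,s]}e^{-\gamma}|y-\A|$ obeys
$u\prec g^{1-\sigma}+e^{\gamma}u^2$. On $[0,s_*]$ we have
$e^\gamma g^{1-\sigma}\le g^\sigma$, and the continuity of $u$ gives
$u\prec g^{1-\sigma}$, hence $|y-\A|\prec g^\sigma$. The Hessians of
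$H$ along $y$ and along $\A$ thus differ by $\err(g^\sigma)$, and
Gronwall's inequality extends Eq.~(\ref{eq:lin}) to ${\cal T}^\sigma$
for times up to $s_*$. After $s_*$ we use Eq.~(\ref{eq:crude}). Compared
with Eq.~(\ref{eq:Gamma}), this loses at most $g^{-2\kappa\sigma}$,
which is allowed in {\bf iii} since $\sigma$ can be taken arbitrarily
small.

If $ge^{\gamma(t)}$ is bounded by a positive power of $g$, then $s_*=t$
for small $\sigma$, and Eq.~(\ref{eq:crude}) is not needed.

\section{Secular terms to all orders}
\label{sec:all}
The expectation value of an operator with Weyl symbol $b_s$ has as its
time derivative the expectation value associated with
$(\partial_s+\LL_s)b_s$. Here $\LL_s$ is the Moyal bracket with $H$
\cite{Folland},
\begin{equation}
\LL_s=v\cdot\nabla+\D_s\; ,\qquad
\D_s=\sum_{j\ge1}\frac{(-1)^j(\hbar/2)^{2j}}{(2j+1)!}\;
C^{i_1\cdots i_{2j+1}}\,\partial_{i_1}\cdots\partial_{i_{2j+1}}\; ,
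\label{eq:moyal}
\end{equation}
with $C^{i_1\cdots i_k}\equiv(J\nabla)^{i_1}\cdots(J\nabla)^{i_k}H$.
The sum is finite. The quantum vertex $\D_s$ is carried back to the
initial surface by
$\widetilde\D_sF\equiv[\D_s(F\circ\Phi_{0,s})]\circ\Phi_{s,0}$. This is
a polynomial in $\T$ whose coefficients are classical quantities.

We denote by $\langle F\rangle_0$ the integral of $W_0(a)F(\Ain+a)$
over the ball $|a|\le g^{1-\sigma}$, with $\sigma>0$
small\footnote{Since $n\|\Sigma\|\prec1$, the Gaussian weight outside
this ball is negligible. Our integrands are bounded by powers of $1/g$
on it, so that lowering $\sigma$ has a negligible effect.}. Our main
result is the following. {\sl Assume {\bf i}--{\bf iii}, and
$gR^3\le g^{\theta}$ for some fixed $\theta>0$. Then, for every
$K\ge0$,}
\begin{equation}
\Tr\varrho(t)\hat O=
\sum_{k=0}^K\;\int\limits_{0<s_1<\cdots<s_k<t}\!\!\!\!\!\!d^ks\;\,
\Big\langle\widetilde\D_{s_1}\cdots\widetilde\D_{s_k}\,\OLO
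\Big\rangle_0+\err\big((gR^3)^{K+1}\big)\; ,
\label{eq:main}
\end{equation}
{\sl and the term of index $k$ is $\prec(gR^3)^k$.}

The term $k=0$ is Eq.~(\ref{eq:CSA}). Its error is $\prec g^4$ at early
times, where $R\sim g$, and $\prec g$ at saturation. The formal series
is that of \cite{Polk}; what is new is the control of its remainder.

The proof splits the evolution at an intermediate time. For
$0<\delta<1/3$, let $t_\delta$ be the last time in $[0,t]$ at which
$e^{\Gamma}\le g^{\delta-1/3}$. In this section we take
$\delta=\min(\theta,1)/6$, so that $e^{\Gamma(t)}\le g^{2\delta-4/3}$
and
\begin{equation}
g\,e^{3\Gamma(s)}\le g^{3\delta}\quad(s\le t_\delta)\; ,\qquad
\hbar\lambda_s^2\le g^{2\delta}\quad(s\ge t_\delta)\; .
\label{eq:split}
\end{equation}
Before $t_\delta$, the state is almost Gaussian. After $t_\delta$, the
observable evolved backwards from $t$ is smooth on the scale of a
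coherent state. A change of description at an intermediate time is also
used in \cite{Taboada}, and coherent state quantization is used in
\cite{GMP} to obtain estimates in large dimension.

\subsection{Size of the quantum vertices}
For $k\ge2$, the derivative $D^k\Phi_{s',s}$ solves the linearized
equation in $s'$, with zero initial value. Its source at the time $s''$
is a sum of derivatives of $v$, which are $\prec1$, times products of
lower derivatives of $\Phi_{s'',s}$ of total order $k$. By induction,
this source contributes
$\err(e^{\Gamma(s')-\Gamma(s'')}e^{k(\Gamma(s'')-\Gamma(s))})$. Since
$\Gamma$ is non-decreasing,
\begin{equation}
\|D^k\Phi_{s',s}\|\prec e^{k(\Gamma(s')-\Gamma(s))}
\quad\mbox{on the tube}\; .
\label{eq:flow}
\end{equation}
A symplectic matrix and its inverse have the same norm. The same
induction, run backwards along $\A$, therefore gives
$\|D^k\Phi_{0,s}(\A(s))\|\prec e^{k\Gamma(s)}$.

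The flow maps the tube into itself, and we define there
\begin{equation}
b^0_s=O\circ\Phi_{t,s}\; ,\qquad
b^k_s=\int_s^tds'\;\big(\D_{s'}b^{k-1}_{s'}\big)\circ\Phi_{s',s}\; ,
\qquad B_s=\sum_{k=0}^Kb^k_s\; .
\end{equation}
The sum in Eq.~(\ref{eq:main}) is $\langle B_0\rangle_0$. By
Eq.~(\ref{eq:flow}) and the chain rule, if each derivative of a
function costs $\lambda_{s'}$, then each derivative of its composition
with $\Phi_{s',s}$ costs $\lambda_s$. The term $j$ of $\D_s$ costs
$\hbar^{2j}\lambda_s^{2j+1}\le g^4\lambda_s^3$, because
$\hbar\lambda_s\le1$. An induction on $k$ gives, on the tube,
\begin{equation}
\partial^\alpha b^k_s\prec(g^4\lambda_s^3)^k\,\lambda_s^{|\alpha|}
\le(gR^3)^k\lambda_s^{|\alpha|}\; .
\label{eq:b}
\end{equation}
Moreover, $(\partial_s+v\cdot\nabla)b^k_s$ vanishes for $k=0$ and equals
$-\D_sb^{k-1}_s$ otherwise. Hence $B_t=O$ and
\begin{equation}
(\partial_s+\LL_s)B_s=\D_sb^K_s\; ,\qquad
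\partial^\alpha\D_sb^K_s\prec(gR^3)^{K+1}\lambda_s^{|\alpha|}\; .
\label{eq:B}
\end{equation}
These are only pointwise bounds on symbols, and only inside the tube.
We must now turn them into bounds on expectation values.

\subsection{Localization of the quantum state}
\label{sec:loc}
Let $|z\rangle$ be the coherent states, and
$Q_s(z)=\langle z|\varrho(s)|z\rangle/(2\pi\hbar)^n$ the Husimi
function, which is a probability density. The operator
$A[f]=\int dz\,f(z)|z\rangle\langle z|/(2\pi\hbar)^n$ has the
expectation value $\int fQ_s$ and a norm at most $\sup|f|$. Its Weyl
symbol is $\G f$, where $\G=e^{\hbar\Delta/4}$ \cite{Folland}. For
$f_s$ smooth and compactly supported in $z$, we therefore have
\begin{equation}
\frac{d}{ds}\int f_sQ_s=\int Q_s\,(\partial_s+\LL^\sharp_s)f_s\; ,
\qquad\LL_s\G=\G\LL_s^\sharp\; .
\label{eq:husimi}
\end{equation}
The operator $\LL^\sharp_s$ is obtained by substituting
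$z-\frac\hbar2\nabla$ for $z$ in the coefficients of $\LL_s$. It is thus
a differential operator, equal to $v\cdot\nabla$ plus terms
$\hbar^j\partial^\alpha$ with polynomial coefficients, $j\ge1$ and
$1\le|\alpha|\le j+1$.

Fix $\sigma<\sigma_0$ and set $r=g^{1-\sigma}$. We claim that
\begin{equation}
\pi(r/2)\ \mbox{is negligible, where}\quad
\pi(r')\equiv\sup_{s\le t}\int_{c_s(z)>r'}dz\;Q_s(z)\; .
\label{eq:loc}
\end{equation}
Assumption {\bf iii} is not used for this, so that $\prec$ is meant at
fixed $\sigma$ in this subsection.

A path can be extended by the classical flow without raising its cost.
Hence $c_s$ does not increase along the flow. By {\bf ii}, translating a
path by a small constant vector $d$ changes its cost by $\err(|d|)$, and
paths in ${\cal T}^{\sigma_0}$ have a speed $\prec1$. By translating,
extending or shortening paths, we see that $\min(c_s(z),g^{1-\sigma_0})$
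is Lipschitz in $z$ and in $s$, with a constant $\prec1$.

Take $r/4\le r'<r''\le r$, with $r''-r'$ a fixed fraction of $r$. Let
$f_s(z)$ be the function of $c_s(z)$ that falls linearly from 1 to 0 on
the middle third of $[r',r'']$ and is constant elsewhere. Almost
everywhere, its first derivatives are $\prec1/r$, and
$(\partial_s+v\cdot\nabla)f_s\ge0$. We define $\chi_s$ as the
convolution of $f_s$ with a product of $2n$ normalized non-negative
smooth bumps, each of half-width $g/\sqrt{2n}$. Since $g/r=g^\sigma$, we
have $\chi_s=1$ near $\{c_s\le r'\}$ and $\chi_s=0$ on
$\{c_s\ge r''\}$, as well as
\begin{equation}
\partial_s\chi_s\prec g^{\sigma-1}\; ,\qquad
\partial^\alpha\chi_s\prec g^{\sigma-|\alpha|}\quad(|\alpha|\ge1)\; .
\end{equation}
The velocity varies by $\err(g)$ over the range of the convolution.
Commuting $v\cdot\nabla$ with the convolution thus produces an error
$\prec g/r=g^\sigma$. The other terms of $\LL^\sharp_s\chi_s$ are
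$\prec g^{2j}g^{\sigma-j-1}\le g^\sigma$. Therefore
$(\partial_s+\LL^\sharp_s)\chi_s\ge-\err(g^\sigma)$, and the left side
vanishes where $c_s\le r'$. Eq.~(\ref{eq:husimi}) now gives
\begin{equation}
\pi(r'')\le\sup_s\int(1-\chi_s)Q_s
\le\int_{|z-\Ain|>r/4}Q_0+\err(g^\sigma)\,\pi(r')\; .
\end{equation}
The first term is a negligible Gaussian tail. Dividing $[r/4,r/2]$ into
$k$ equal steps, we get $\pi(r/2)\prec g^{k\sigma}$ for every $k$, which
is Eq.~(\ref{eq:loc}).

From now on, $\chi_s$ is the cutoff built with $r'=r/2$ and $r''=r$. Its
derivatives are bounded by powers of $1/g$, and are supported where the
state has a negligible weight. In particular,
\begin{equation}
\Tr\varrho(t)\hat O=\int Q_t\,\chi_t\,\G^{-1}O+\mbox{negligible}\; ,
\label{eq:final}
\end{equation}
where $\G^{-1}O$ is a polynomial. Indeed, $0\le A[\chi_t]\le1$, so the
Cauchy-Schwarz inequality bounds
$|\Tr\varrho(t)\hat O(1-A[\chi_t])|^2$ by
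$\pi(r/2)\,\Tr\varrho(t)\hat O^2$. In addition, the multiplication by
$\hat O$ acts on Weyl symbols as a differential operator with polynomial
coefficients. Conjugating it by $\G$ as above, we find
$\hat OA[\chi_t]=A[\chi_t\G^{-1}O+\cdots]$, where every omitted term
contains a derivative of $\chi_t$.

\subsection{Late times}
We choose a large integer $m$, depending only on $K$, $\delta$ and the
degree of $O$. We then take $\sigma$ small enough for the finitely many
bounds (\ref{eq:b}) that we need to hold with the desired $\epsilon$.
Let
\begin{equation}
P=\sum_{j=0}^m\frac{1}{j!}\Big(-\frac{\hbar\Delta}{4}\Big)^j\; ,
\end{equation}
so that $PO=\G^{-1}O$. For $s\ge t_\delta$, Eqs.~(\ref{eq:split}) and
(\ref{eq:b}) give $PB_s\prec1$.

The identity $\LL^\sharp_s\G^{-1}=\G^{-1}\LL_s$ holds for formal series
in $\hbar$, at fixed $H$. Hence $\LL_s^\sharp P-P\LL_s$ contains only
terms $\hbar^j\partial^\alpha$ with $j>m$, and they all have
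$|\alpha|\le2j+1$. With Eq.~(\ref{eq:B}), we obtain on the tube
\begin{equation}
(\partial_s+\LL_s^\sharp)PB_s
=P\D_sb^K_s+\err\big(\lambda_s(\hbar\lambda_s^2)^{m+1}\big)
\prec(gR^3)^{K+1}\; .
\end{equation}
The last step holds for large $m$, because $gR^3\ge g^4$. We apply
Eq.~(\ref{eq:husimi}) to $f_s=\chi_sPB_s$ on $[t_\delta,t]$. The terms
in which $\chi_s$ is differentiated are negligible by
Eq.~(\ref{eq:loc}), and Eq.~(\ref{eq:final}) becomes
\begin{equation}
\Tr\varrho(t)\hat O=
\Tr\varrho(t_\delta)\,A[\chi_{t_\delta}PB_{t_\delta}]
+\err\big((gR^3)^{K+1}\big)\; .
\label{eq:late}
\end{equation}

\subsection{Early times}
For $s\le t_\delta$ we use the wave packet expansion \cite{Packets},
keeping track of the dimension. We go to the interaction picture of the
second order Taylor polynomial of $H$ at $\A(s)$. There,
$\hat z=\A(s)+gM(s,0)\hat\zeta$ with
$[\hat\zeta_i,\hat\zeta_j]=iJ_{ij}$. The rest of $\hat H/\hbar$ is a
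Weyl ordered polynomial in $\hat\zeta$, whose terms of degree $j\ge3$
have coefficients $\prec g^{j-2}e^{j\Gamma(s)}\le g^{3\delta}$.

Let $\varrho_{\rm app}(s)$ be the Dyson series of $\varrho(s)$ truncated
at order $m$, and $W^{\rm app}_s$ its Wigner function. This operator
solves the von Neumann equation up to a source. In the interaction
picture, both $\varrho_{\rm app}$ and the source are sums of a number
$\prec1$ of operators $X\varrho(0)Y$, where $X$ and $Y$ are monomials of
bounded degree in $\hat\zeta$. The coefficients are $\prec1$ for
$\varrho_{\rm app}$, and $\prec g^{3\delta(m+1)}$ for the source.

Each $X\varrho(0)Y$ has a trace norm $\prec1$, by the Cauchy-Schwarz
inequality and Wick's theorem. Its Wigner function is $W_0(a)$ times a
polynomial in $a/g$. This polynomial has coefficients $\prec1$, because
the uncertainty relation implies $\|\Sigma^{-1}\|\le4\|\Sigma\|$. Three
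properties follow.
\begin{itemize}
\item By unitarity, $\varrho-\varrho_{\rm app}$ has a trace norm
$\prec g^{3\delta(m+1)}$.
\item $W^{\rm app}_s$ has an $L^1$ norm $\prec1$. It evolves with the
adjoint of $\LL_s$, up to a source of $L^1$ norm
$\prec g^{3\delta(m+1)}$.
\item $|W^{\rm app}_s|$ has a negligible integral outside
$\{c_s\le r/4\}$. Indeed, for $|a|\le r/4$, the path $\A(s)+M(s,0)a$
violates the equation of motion by $\err(r^2g^{-2/3})$, which is less
than $r/4$ since $\sigma<1/3$.
\end{itemize}

By the first property, we can replace the trace on the right of
Eq.~(\ref{eq:late}) by $\int W^{\rm app}\,\G(\chi PB)$, evaluated at
$t_\delta$. Around a point where $c\le r/4$, we have $\chi=1$ up to a
distance $g^{1-\sigma/2}$, beyond which the Gaussian kernel of $\G$ has
a negligible weight. A Taylor expansion of $PB$ to order $2m+1$ gives,
at such a point,
\begin{equation}
\G(\chi PB)=B+\err\big((\hbar\lambda_{t_\delta}^2)^{m+1}\big)\; .
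\end{equation}
By the third property and Eq.~(\ref{eq:split}), we can thus replace the
integral by $\int W^{\rm app}\chi B$. Finally, the last two properties
and Eq.~(\ref{eq:B}) imply, for large $m$,
\begin{equation}
\frac{d}{ds}\int W^{\rm app}_s\chi_sB_s\prec(gR^3)^{K+1}
\qquad(0\le s\le t_\delta)\; .
\end{equation}
At $s=0$, this integral is $\langle B_0\rangle_0$ up to a negligible
term. This completes the proof of Eq.~(\ref{eq:main}).

\section{Resummation of the next to leading secular terms}
The term $k=1$ of Eq.~(\ref{eq:main}) involves third order responses
along every trajectory of the ensemble, which makes it impractical. But
a vertex at the time $s$ contributes at most $gR^3e^{-3\Gamma(s)}$. It
matters mostly while all the trajectories are still close to the
background, and this allows us to move it into the initial distribution.

\subsection{Non-Gaussian initial fluctuations}
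Take now {\sl any} $0<\delta<1/3$. With $\phi\equiv\Phi_{0,s}$, and all
the coefficients evaluated at $\A(s)$, we define
\begin{align}
\Theta(\T)\equiv-\frac{g^4}{24}\int_0^{t_\delta}\!ds\;C^{ijk}\Big[
&(\partial_i\phi\cdot\T)(\partial_j\phi\cdot\T)(\partial_k\phi\cdot\T)
\nonumber\\
&+3(\partial_i\phi\cdot\T)(\partial_j\partial_k\phi\cdot\T)
+\partial_i\partial_j\partial_k\phi\cdot\T\Big]\; .
\label{eq:Theta}
\end{align}
This is a polynomial in $\T$ with constant coefficients. Since $M$ is
symplectic, its cubic part is the overlap of the cubic vertex with three
small fluctuations of the background,
\begin{equation}
\Theta_3(\T)=\frac{g^4}{24}\int_0^{t_\delta}\!ds\;
\nabla^3H(s,\A(s))\cdot\big[M(s,0)J\T\big]^{\otimes3}\; .
\label{eq:Theta3}
\end{equation}
The improved functional and the corresponding distribution are
\begin{equation}
Z[\T]=e^{\frac{g^2}{2}\T\cdot\Sigma\T}\big(1+\Theta(\T)\big)\; ,\qquad
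\widetilde Z[a]=W_0(a)\big(1+h(a)\big)\; ,
\label{eq:Z}
\end{equation}
where $h\equiv W_0^{-1}\,\Theta(-\nabla)W_0$ is a cubic polynomial of
zero mean. {\sl Under the assumptions of Eq.~(\ref{eq:main}), for
$t>t_\delta$ and small enough $\sigma<\delta$, the distribution
$\widetilde Z$ is positive on the ball $|a|\le g^{1-\sigma}$ for small
$g$, and}
\begin{equation}
\Tr\varrho(t)\hat O=
\int\limits_{|a|\le g^{1-\sigma}}\!\!\!da\;\widetilde Z[a]\;
\OLO[\Ain+a]+\err\big(g^2(1+R)^6+g^{2-3\delta}R^3\big)\; .
\label{eq:NL}
\end{equation}
The same $\widetilde Z$ serves for all observables and all final times
$t>t_\delta$. A classical simulation only needs to give its trajectories
the weights $1+h(a)$, which are close to one. The symmetry
$Z[\T]=Z[-\T]$ of \cite{G} is lost at this order.

To prove Eq.~(\ref{eq:NL}), we start from Eq.~(\ref{eq:main}) with
$K=1$, whose remainder is $\prec g^2R^6$. The terms $j\ge2$ of $\D_s$
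contribute $\err(g^8\lambda_0^5)=\err(g^3R^5)$. The times $s>t_\delta$
contribute $\err(g^4\lambda_{t_\delta}^3)=\err(g^{2-3\delta}R^3)$. What
is left of the term $k=1$ is the average over $a$ of
\begin{equation}
-\frac{g^4}{24}\int_0^{t_\delta}\!ds\;
\big(C^{ijk}\partial_i\partial_j\partial_kb^0_s\big)
\big(\Phi_{s,0}(\Ain+a)\big)\; .
\label{eq:true}
\end{equation}
On the other hand, with $\Psi_a(y)\equiv\Phi_{s,0}(\Phi_{0,s}(y)+a)$,
the chain rule gives
\begin{equation}
\Theta(\T)\,\OLO[\Ain+a]=-\frac{g^4}{24}\int_0^{t_\delta}\!ds\;
\big(C^{ijk}\partial_i\partial_j\partial_k(b^0_s\circ\Psi_a)\big)
\big(\A(s)\big)\; .
\label{eq:frozen}
\end{equation}
The derivatives of $b^0_s$ are evaluated at the same point in these two
expressions, since $\Psi_a(\A(s))=\Phi_{s,0}(\Ain+a)$.

Write $x=e^{\Gamma(s)}$. At $y=\A(s)$, each term of
$\partial_aD_y^k\Psi_a$ is a derivative of $\Phi_{s,0}$ of order at most
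$k+1$, times derivatives of $\Phi_{0,s}$ of total order $k$. By
Eq.~(\ref{eq:flow}) and its backward version, it is $\prec x^{2k+1}$.
Since $\Psi_0$ is the identity and $|a|\prec g$ on the tube,
\begin{equation}
D\Psi_a-1\prec gx^3\; ,\qquad D^2\Psi_a\prec gx^5\; ,\qquad
D^3\Psi_a\prec gx^7\; .
\end{equation}
The two values of $C^{ijk}$ differ by $\err(gx)$. Using $gx^3\le1$,
Eq.~(\ref{eq:b}) and $\lambda_s=R/(gx)$, we see that the integrands of
Eqs.~(\ref{eq:true}) and (\ref{eq:frozen}) differ by $\err$ of
\begin{equation}
g^4\big(\lambda_s^3\,gx^3+\lambda_s^2\,gx^5+\lambda_s\,gx^7\big)
=g^2\big(R^3+gx^3R^2+(gx^3)^2R\big)\le g^2(1+R)^3\; .
\end{equation}
An integration by parts turns $\langle\Theta(\T)\OLO\rangle_0$ into
$\langle h\,\OLO\rangle_0$, with negligible boundary terms. This proves
Eq.~(\ref{eq:NL}).

For the positivity, note that all the coefficients of $\Theta$ are
$\prec g^4e^{3\Gamma(t_\delta)}=g^{3+3\delta}$. Therefore
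\begin{equation}
h(a)\prec g^{3\delta}(1+|a|/g)^3\; ,
\label{eq:h}
\end{equation}
which tends to zero uniformly on the ball when $\sigma<\delta$.

\subsection{A solvable example}
One unstable mode is enough to show that the term of order $g$ does not
vanish in general. Take $H=\frac12p^2+V(q)$ with
$V=-\frac12q^2+q^3+\frac12q^4$, and the coherent state at $\Ain=0$. Here
$\gamma(s)=s$. The energy is bounded on the tube, so that {\bf ii} and
Eq.~(\ref{eq:crude}) hold. We let $g\to0$ at fixed $R=ge^t$, for which
we may take $\Gamma(s)=s$.

The coordinates $\xi=(q+p)/2$ and $\xi'=(q-p)/2$ of the fluctuation $a$
are independent Gaussians of variance $g^2/4$. The solutions that leave
the origin are $s\mapsto Y(e^s\xi)$, where
\begin{equation}
Y(\xi)=\big(X(\xi),\,\xi X'(\xi)\big)\; ,\qquad
X(\xi)=\frac{\xi}{1+\xi+\xi^2/2}
=\xi-\xi^2+\tfrac12\xi^3+{\cal O}(\xi^5)\; .
\end{equation}
The path $Y(e^s\xi)+e^{-s}\xi'\,(1,-1)$ starts at $a+{\cal O}(|a|^2)$.
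Since $X(\xi)$ and $X(\xi)/\xi$ are bounded, it solves the equation of
motion up to ${\cal O}(|a|^2)$ at all times. By {\bf iii}, these errors
are amplified by a factor $\prec e^t$. Hence, on the tube,
$\OLO[a]=f(R\xi/g)+\err(g)$ with $f\equiv O\circ Y$.

Eq.~(\ref{eq:Theta3}) reads
\begin{equation}
\Theta_3=\frac{g^4}{32}\int_0^{t_\delta}ds\;
\big(e^{-s}\partial_\xi-e^s\partial_{\xi'}\big)^3\; ,
\end{equation}
and the coefficient of $\partial_\xi^3$ is $g^4(1-e^{-3t_\delta})/96$.
We use Eq.~(\ref{eq:NL}) with $\delta=1/6$, so that
$e^{-3t_\delta}=g^{1/2}$. By Eq.~(\ref{eq:h}), replacing $\OLO$ by $f$
in $\langle h\,\OLO\rangle_0$ costs $\err(g^{3/2})$. The terms of
$\Theta$ of degree one and two, acting on $f$, are also $\prec g^{3/2}$.
We obtain
\begin{equation}
\Tr\varrho(t)\hat O-\langle\OLO\rangle_0
=\frac{gR^3}{96}\,\big\langle f'''(Rw)\big\rangle+\err(g^{3/2})\; ,
\label{eq:example}
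\end{equation}
where $w$ is a centered Gaussian of variance $1/4$. For $O=q$, the
coefficient of $g$ is $R^3/32+{\cal O}(R^5)$. The bound $gR^3$ on the
error of the Gaussian resummation is thus attained.

The same model sets a limit to the conjecture of \cite{DGV}. Take
$O=H^2$, whose Weyl ordered form is $\hat H^2+\frac{g^4}{4}V''(\hat q)$.
From Eq.~(\ref{eq:main}) applied to $V''$,
\begin{equation}
\Tr\varrho(t)\hat O=\Tr\varrho(0)\hat H^2
+\frac{g^4}{4}\big\langle V''(X(Rw))\big\rangle+\err(g^5)\; .
\end{equation}
The average equals $-1+\frac94R^4+{\cal O}(R^6)$, and so depends on the
final time. But $H^2$ is constant on every classical trajectory. No
distribution of initial conditions that is independent of $t$, positive
or not, can therefore have an error $o(g^4)$ for all observables.

\section{Yang-Mills fields on a lattice}
Assumption {\bf i} is tailored to polynomial interactions, such as
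$\phi^4$. Gauge fields are usually evolved with the Kogut-Susskind
Hamiltonian \cite{KS},
\begin{equation}
\hat H_{_{KS}}=\frac12\sum_lw_l\,E^a_lE^a_l
+\sum_pw_p\big(N-{\rm Re}\,{\rm tr}\,U_p\big)\; ,
\end{equation}
where $E_l^a/\hbar$ generates the left multiplication of the link $U_l$.
The weights are positive constants in a static box. They are
proportional to $\tau^{\pm1}$ in the expanding geometry, with
$\tau=\tau_0+s$ and $\tau_0>0$. We keep the lattice spacing fixed, and
take for $O$ a gauge invariant polynomial in the links and electric
fields, for instance a component of $g^2T^{\mu\nu}$.

\subsection{Reduction to a polynomial Hamiltonian}
We solve Gauss's law by setting to one the links of a maximal
tree\footnote{This imposes the constraint exactly at all the sites
except the root of the tree, where we leave the global color charge
free.} \cite{Creutz}. The Hamiltonian becomes a polynomial in the
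remaining $U$, $U^\dagger$ and $E$, of degree two in $E$.

Next, we embed each remaining link in the complex $N\times N$ matrices,
as in orbifold lattices \cite{Orbifold}. Almost every such matrix
factorizes as $\Omega=US$, with $U\in SU(N)$ and
$S=(\Omega^\dagger\Omega)^{1/2}\exp(\frac iN\arg\det\Omega)$. Left
multiplications leave $S$ and the Lebesgue measure invariant, and their
generators $E^a$ are bilinear in $\Omega$ and its momentum. The flat
Hilbert space is thus the product of the original one and of a spectator
factor, on which $\hat H_{_{KS}}$ does not act. We take a Gaussian state
with $\|\Sigma\|\prec1$, centered on classical links and electric fields
of energy $\prec1$, on $S=1$ and on zero spectator momenta. Its partial
trace is a wave packet of the gauge theory.

Now replace $U=\Omega S^{-1}$ everywhere by $\Omega$ times the Taylor
polynomial of order $\ell$ of $S^{-1}$, in the variables
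$\Omega^\dagger\Omega-1$, $\det\Omega-1$ and $\overline{\det\Omega}-1$.
Each electric term is kept as the square of a Hermitian operator. This
defines polynomial operators $\hat H_\ell$ and $\hat O_\ell$. At fixed
$S$, $\hat H_\ell$ is an elliptic operator on a compact group, and it
generates a unitary evolution. The replacement is harmless, for two
reasons.
\begin{itemize}
\item {\sl Quantum evolution.} $S$ is conserved, so that all the moments
of $(S-1)/g$ are $\prec1$. The sum of $E_l^aE_l^a$ over all links
commutes with the electric part of $\hat H_{_{KS}}$, and its commutator
with the magnetic part is $\hbar$ times an operator of first order in
$E$. By induction, its moments grow polynomially in $s$ and $n$, and are
$\prec1$. Duhamel's formula then shows that the states evolved with
$\hat H_{_{KS}}$ and $\hat H_\ell$ differ by $\err(g^{\ell-1})$ in trace
norm. In the exact state, $\hat O-\hat O_\ell$ has an average
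$\prec g^{\ell+1}$, and $\hat O_\ell^2$ an average $\prec1$. Hence
Eqs.~(\ref{eq:loc}) and (\ref{eq:final}) hold for the exact state up to
any given power of $g$, if $\ell$ is large. The right side of
Eq.~(\ref{eq:final}) is the average of an operator of norm $\prec1$, in
which the two states can be exchanged. The bound on $\hat O^2$ in
{\bf i} is used nowhere else.
\item {\sl Classical evolution.} The spectators and their momenta are
constants of the motion of $H_{_{KS}}$, and
$|\partial_sH_{_{KS}}|\le H_{_{KS}}/\tau$. Along a path of cost
$g^{1-\sigma_0}$, we thus have $S-1\prec g^{1-\sigma_0}$ and $E\prec1$,
which gives {\bf ii}. On this tube, and for large $\ell$, the symbol
$H_\ell$ and any given number of its derivatives differ from those of
$H_{_{KS}}$ by $\err(g^4)$, the size of the ordering terms. Trajectories
are displaced by $\err(g^4e^{\Gamma(t)})=\err(g^3R)$, and Gronwall's
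inequality transfers {\bf iii} from $H_{_{KS}}$ to $H_\ell$.
\end{itemize}
Eqs.~(\ref{eq:main}) and (\ref{eq:NL}) therefore hold for the gauge
theory as soon as its classical flow obeys {\bf iii}. In the Gaussian
average and in Eq.~(\ref{eq:NL}), $\OLO$ may be computed with the usual
lattice equations of motion, since $g^3R$ is within the stated errors.

\subsection{Static box and expanding geometry}
Consider any classical solution, before gauge fixing, and write
$\delta U_l=i\vartheta_lU_l$. With $\dot U_l=iw_lE_lU_l$, the linearized
equations are $\dot\vartheta_l=w_l(\delta E_l+i[E_l,\vartheta_l])$ and
$\delta\dot E=F(U)\vartheta$. In a static box, the matrix $F$ is bounded
uniformly in $U$ and in the volume, because each link belongs to four
plaquettes. The commutator is antisymmetric and drops out of the time
derivative of $|\vartheta|^2+|\delta E|^2$. Perturbations thus grow at
most like $e^{\Lambda s}$, with $\Lambda$ independent of the volume. The
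gauge fixing and the embedding change this bound by factors $\prec1$.

Hence Eq.~(\ref{eq:crude}) is automatic whenever Eq.~(\ref{eq:lin})
holds with $\gamma=\mu s$ and $0<\mu\le\Lambda$, and we can take
$\kappa=\Lambda/\mu$. By Eq.~(\ref{eq:Gamma}), the expansion
(\ref{eq:main}) is then valid for
\begin{equation}
t\le\Big(\frac1\mu+\frac{1-\theta}{3\Lambda}\Big)\ln\frac1g\; ,
\qquad0<\theta<1\; .
\end{equation}
This is beyond $t_{\rm sat}$ for every value of $\Lambda/\mu$. The point
matters, because $\Lambda$ is set by the lattice cutoff while $\mu$ is
set by the background. On a given lattice, Eq.~(\ref{eq:lin}) holds for
every static or periodic unstable background, with $\mu$ its largest
Floquet exponent, since Jordan blocks only bring powers of $t$. In this
case, which includes the Nielsen-Olesen instability of a constant
chromomagnetic field \cite{NO}, no assumption on the dynamics is left.

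In the expanding Glasma, the numerical results of \cite{RV} suggest
$\gamma=\sqrt{\mu\tau}-\sqrt{\mu\tau_0}$, for which saturation occurs at
$\tau_{\rm sat}\approx\mu^{-1}\ln^2(1/g)$. If Eq.~(\ref{eq:lin}) holds
with this $\gamma$, our results apply up to any fixed fraction, smaller
than one, of $\tau_{\rm sat}$. For comparison, the wave packet expansion
alone stops at $\tau_{\rm sat}/9$. They apply through saturation if
Eq.~(\ref{eq:crude}) also holds with some finite $\kappa$. We have not
derived these two classical bounds from the Yang-Mills equations.

\section{Conclusions}
The Gaussian resummation of the unstable modes is the first term of an
asymptotic expansion in $gR^3$, whose remainder is controlled by the
classical dynamics through the saturation of the instability. Although
it is exact at one loop, its error at saturation is of order $g$. This
error is removed by the skewed distribution of Eq.~(\ref{eq:Z}), which
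keeps the evolution classical and the weights positive. In this setting,
the conjecture of \cite{DGV} holds for $p=1$, and cannot hold through
$p=4$ with a fixed distribution. The towers $p=2$ and $p=3$ are given by
Eq.~(\ref{eq:main}), but we do not know whether they can always be
absorbed in the initial conditions.

These results are asymptotic in $g$, and provide no numerical error bar
at realistic couplings. They concern a lattice theory whose initial
state is Gaussian, so that non-Gaussianities generated before the
initial surface must be calculated separately. The continuum limit and
the two classical bounds for the expanding Glasma remain open.

\begin{thebibliography}{99}

\bibitem{Glasma}
McLerran L D, Venugopalan R, Phys. Rev. {\bf D49}, (1994) 2233;
Lappi T, McLerran L D, Nucl. Phys. {\bf A772}, (2006) 200.

\bibitem{RV}
Romatschke P, Venugopalan R, Phys. Rev. Lett. {\bf 96}, (2006) 062302;
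Phys. Rev. {\bf D74}, (2006) 045011.

\bibitem{G}
Gelis F, {\it QCD at small $x$ and nucleus-nucleus collisions},
hep-ph/0701225.

\bibitem{GLV}
Gelis F, Lappi T, Venugopalan R, arXiv:0804.2630.

\bibitem{FGM}
Fukushima K, Gelis F, McLerran L D, hep-ph/0610416.

\bibitem{CSA}
Son D T, hep-ph/9601377;
Khlebnikov S Yu, Tkachev I I, Phys. Rev. Lett. {\bf 77}, (1996) 219;
Dusling K, Epelbaum T, Gelis F, Venugopalan R, Nucl. Phys. {\bf A850},
(2011) 69;
Berges J, Heller M P, Mazeliauskas A, Venugopalan R, arXiv:2005.12299.

\bibitem{DGV}
Dusling K, Gelis F, Venugopalan R, arXiv:1106.3927.

\bibitem{EG}
Epelbaum T, Gelis F, Phys. Rev. {\bf D88}, (2013) 085015.

\bibitem{EGW}
Epelbaum T, Gelis F, Wu B, arXiv:1402.0115.

\bibitem{Polk}
Polkovnikov A, cond-mat/0303628; arXiv:0905.3384.

\bibitem{Formal}
Jeon S, arXiv:1308.0263;
Gelis F, arXiv:1703.01227;
Leonidov A V, Radovskaya A A, arXiv:1809.06812.

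\bibitem{Packets}
Hepp K, Commun. Math. Phys. {\bf 35}, (1974) 265;
Combescure M, Robert D, Asymptot. Anal. {\bf 14}, (1997) 377;
Hagedorn G A, Joye A, math-ph/9911036.

\bibitem{Egorov}
Bouzouina A, Robert D, Duke Math. J. {\bf 111}, (2002) 223;
Guedes Bonthonneau Y, Journ\'ees EDP (2024), expos\'e II.

\bibitem{Hyperbolic}
De Bi\`evre S, Robert D, Int. Math. Res. Not. (2003) 667;
Rivi\`ere G, Duke Math. J. {\bf 155}, (2010) 271;
Schubert R, Vallejos R O, Toscano F, arXiv:1112.4056.

\bibitem{Taboada}
Taboada R, arXiv:2602.22834.

\bibitem{Folland}
Folland G B, {\it Harmonic analysis in phase space}, Princeton
University Press (1989).

\bibitem{GMP}
Golse F, Mouhot C, Paul T, Commun. Math. Phys. {\bf 343}, (2016) 165.

\bibitem{KS}
Kogut J, Susskind L, Phys. Rev. {\bf D11}, (1975) 395.

\bibitem{Creutz}
Creutz M, Phys. Rev. {\bf D15}, (1977) 1128.

\bibitem{Orbifold}
Kaplan D B, Katz E, \"Unsal M, JHEP {\bf 0305}, (2003) 037.

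\bibitem{NO}
Nielsen N K, Olesen P, Nucl. Phys. {\bf B144}, (1978) 376.

\end{thebibliography}
\end{document}
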